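\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\def\GG{\mathbb G}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\ZZ{\mathbb Z}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cS{{\mathcal S}}
\def\rmlabel{\upshape({\itshape \roman*\,})}
\let\epsilon=\varepsilon
\let\phi=\varphi

\begin{document}

\title[The threshold exponent for powers of tight Hamilton cycles]{The threshold exponent for powers of tight Hamilton cycles in randomly perturbed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an $n$-vertex $k$-graph with minimum codegree at least $\alpha n$, and let $D=\binom{k+r-2}{k-1}$. We prove that the union of $H$ and $\GG^{(k)}(n,p)$ contains the $r$th power of a tight Hamilton cycle with high probability when $p\ge n^{-1/((1-\alpha+o(1))D)}$, where the error term tends to zero as $k+r\to\infty$. We show that this exponent is asymptotically optimal for every $\alpha\in(0,1)$ and every $r\ge2$ as $k\to\infty$, and for every $k\ge4$ and every $\alpha$ of the form $1-1/m$ as $r\to\infty$. In these ranges this answers a question of Bedenknecht, Han, Kohayakawa and Mota. The upper bound extends to all spanning $k$-graphs of bounded degree. One of the lower bounds comes from $k$-graphs with minimum codegree $\alpha n$ in which any $k+1$ vertices span at most $(\alpha+o(1))k$ edges.
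\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Randomly perturbed hypergraphs}
Spanning structures are classically sought either in graphs of large minimum degree or in random graphs. Bohman, Frieze and Martin~\cite{BFM} combined the two settings. They proved that, for any $\alpha>0$, a linear number of random edges makes an $n$-vertex graph of minimum degree $\alpha n$ Hamiltonian \emph{a.a.s.}, that is, with probability tending to $1$ as $n\to\infty$. The general problem that arose from their work is to find the amount of randomness needed for a given spanning structure as a function of $\alpha$.

We study this problem for $k$-uniform hypergraphs, or \emph{$k$-graphs}, which we often identify with their edge sets. The \emph{minimum codegree} $\delta_{k-1}(H)$ of a $k$-graph $H$ is the least number of edges that contain a set of $k-1$ vertices. The \emph{degree} of a vertex is the number of edges containing it. In the random $k$-graph $\GG^{(k)}(n,p)$ the $k$-sets are edges independently with probability $p$, and in a union $H\cup\GG^{(k)}(n,p)$ the two vertex sets are always the same. Hamilton cycles in such unions were investigated by Krivelevich, Kwan and Sudakov~\cite{KKS}, McDowell and Mycroft~\cite{McMy}, and Han and Zhao~\cite{HZ}. Recently Chang, Han, Morris and Sun~\cite{CHMS} found the threshold for factors of large cliques when $\alpha$ is small in terms of the size of the clique.

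\subsection{Powers of Hamilton cycles}
For $k\ge2$ and $r\ge1$, let
\[
h:=k+r-1\qquad\text{and}\qquad D:=\binom{k+r-2}{k-1}.
\]
The \emph{$r$th power of a tight Hamilton cycle}, denoted by $C_n^{k,r}$, has $n$ cyclically ordered vertices, and its edges are the $k$-sets contained in some $h$ consecutive vertices. For large $n$ it has $Dn$ edges. The $r$th power of a tight path, $P_n^{k,r}$, is defined in the same way from a linear order. For $k\ge3$ and $r\ge2$, the threshold for $C_n^{k,r}$ in $\GG^{(k)}(n,p)$ is $n^{-1/D}$, as shown by Parczyk and Person~\cite{PP}.

Bedenknecht, Han, Kohayakawa and Mota~\cite{BHKM} proved that a host of minimum codegree $\alpha n$ saves a polynomial factor if $\alpha>1-1/D$. Chang, Han and Thoma~\cite{CHT} removed the restriction on $\alpha$.

\begin{thm}[\cite{BHKM,CHT}]\label{thm:known}
For all $k\ge3$, $r\ge2$ and $\alpha>0$ there is $\epsilon>0$ with the following property. If $H$ is an $n$-vertex $k$-graph with $\delta_{k-1}(H)\ge\alpha n$ and $p\ge n^{-1/D-\epsilon}$, then a.a.s.\ $H\cup\GG^{(k)}(n,p)$ contains $C_n^{k,r}$.
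\end{thm}

Both proofs give a very small $\epsilon$, and it was asked in~\cite{BHKM} whether a larger saving is possible. To discuss this question we introduce the following parameter.

\begin{dfn}
For $0<\alpha<1$, let $d(k,r,\alpha)$ be the infimum of all $d>0$ such that, for every sequence of $n$-vertex $k$-graphs $H$ with $\delta_{k-1}(H)\ge\alpha n$, the union $H\cup\GG^{(k)}(n,n^{-1/d})$ a.a.s.\ contains $C_n^{k,r}$.
\end{dfn}

Theorem~\ref{thm:known} says that $d(k,r,\alpha)<D$. Much more is known for graphs~\cite{ADRRS,ADR,ADR2,BMPP,BPSS,DRRS,NT}. For instance, B\"ottcher, Parczyk, Sgueglia and Skokan~\cite{BPSS} settled the case $r=2$ for all $\alpha$, and a theorem of Antoniuk, Dudek and Ruci\'nski~\cite{ADR} gives
\begin{equation}\label{eq:graphs}
\lim_{\alpha\downarrow1/2}d(2,r,\alpha)=(\sqrt2-1+o(1))\,r\qquad\text{as }r\to\infty.
\end{equation}
For $k\ge3$ and $r\ge2$, the lower bound in~\cite{CHT} is for small $\alpha$. It comes from the \emph{space barrier}, the $k$-graph of all $k$-sets that meet a fixed set of $\alpha n$ vertices.

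Our main result determines $d(k,r,\alpha)$ asymptotically for all $\alpha$ and all $r\ge2$ when the uniformity is large. It also does so for high powers in every uniformity $k\ge4$ when $\alpha\in\{1/2,2/3,3/4,\dots\}$.

\begin{thm}[Main result]\label{main}
For every $\gamma>0$ there is $h_0$ such that the following holds. Let $k\ge4$, $r\ge2$ and $0<\alpha<1$. Suppose that $k\ge h_0$, or that $k+r\ge h_0$ and $1/(1-\alpha)$ is an integer. Then
\[
(1-\alpha-\gamma)\binom{k+r-2}{k-1}\le d(k,r,\alpha)\le(1-\alpha+\gamma)\binom{k+r-2}{k-1}.
\]
\end{thm}

Thus, in these ranges and for fixed $\alpha$, the best $\epsilon$ in Theorem~\ref{thm:known} is $(\alpha/(1-\alpha)+o(1))/D$. For example, minimum codegree $n/2$ doubles the exponent. By~\eqref{eq:graphs}, graphs behave differently. Theorem~\ref{main} follows from three explicit bounds.

\begin{thm}\label{thm:bounds}
There is an absolute constant $k_0$ such that the following hold for all $k,r\ge2$ and $0<\alpha<1$.
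\begin{enumerate}[label=\rmlabel]
\item\label{b:upper} $d(k,r,\alpha)\le\big(1-\alpha+4\sqrt{(\log h)/h}\,\big)D$.
\item\label{b:fixed} If $k\ge4$ and $m\ge1/(1-\alpha)$ is an integer, then $d(k,r,\alpha)\ge\big(1/m-(k-1)/r\big)D$.
\item\label{b:large} If $k\ge k_0$, then $d(k,r,\alpha)\ge\big(1-\alpha-13k^{-1/20}\big)D$.
\end{enumerate}
\end{thm}

For fixed $k\ge4$ and arbitrary $\alpha$, parts~\ref{b:upper} and~\ref{b:fixed} determine $d(k,r,\alpha)$ up to a factor $2-\alpha+o(1)$ as $r\to\infty$. The space barrier is far from extremal here. Indeed, if its $\alpha n$ special vertices are placed evenly around the cycle, then at each vertex only a fraction of at most $(1-\alpha)^{k-1}+o(1)$ of the required edges is missing.

The upper bound is not specific to cycles.

\begin{thm}\label{thm:general}
For all $k\ge3$ and $\gamma>0$ there is $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$ and $0<\alpha<1$. Let $F$ and $H$ be $n$-vertex $k$-graphs such that $F$ has maximum degree at most $\Delta$ and $\delta_{k-1}(H)\ge\alpha n$. If $p\ge n^{-k/((1-\alpha+\gamma)\Delta)}$, then a.a.s.\ $H\cup\GG^{(k)}(n,p)$ contains $F$.
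\end{thm}

We shall see that this is asymptotically optimal for factors of large cliques whenever $k\ge3$ and $1/(1-\alpha)$ is an integer.

The most involved part of the paper is the construction behind Theorem~\ref{thm:bounds}~\ref{b:large}. By averaging, a $k$-graph with minimum codegree $\alpha n$ has $k+1$ vertices that span at least $\alpha(k+1)$ edges. We show that for large $k$ essentially nothing more can be guaranteed.

\begin{thm}\label{thm:local}
There is $k_0$ such that, for all $k\ge k_0$, all $0<\alpha<1$ and all sufficiently large $n$, there is an $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\ge\alpha n$ in which any $k+1$ vertices span at most $(\alpha+12k^{-1/20})(k+1)$ edges.
\end{thm}

Consequently, the codegree Tur\'an density of the $k$-graph with $k+1$ vertices and $t$ edges is $t/k+O(k^{-1/20})$, uniformly in $t$.

Our upper bounds do not use absorption. We place $F$ on the vertex set of $H$ at random, and condition on the event that $H$ supplies nearly its expected share of the edges at every vertex. The missing edges then form a spread random set, to which the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP} applies. The passage from random embeddings to spread edge sets follows Pham, Sah, Sawhney and Simkin~\cite{PSSS} and Kelly, M\"uyesser and Pokrovskiy~\cite{KMP}, and it was used for perturbed graphs by Nenadov and Pham~\cite{NP}. Spread measures were obtained from the Local Lemma by Jain and Pham~\cite{JP}, building on~\cite{HSS}.

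Section~\ref{sec:tools} collects the probabilistic tools, and Section~\ref{sec:embed} contains the Embedding Lemma (Lemma~\ref{lm:embed}). The extremal hosts are built in Section~\ref{sec:hosts}, where Theorem~\ref{thm:local} is proved. We deduce the other theorems in Section~\ref{sec:main} and discuss the remaining cases in Section~\ref{sec:concluding}. Throughout, $n$ is large in terms of all other parameters and logarithms are natural. We write $S+x$ for $S\cup\{x\}$ and $S-x$ for $S\setminus\{x\}$.

\section{Random sets and random permutations}\label{sec:tools}

We use the Azuma--Hoeffding inequality in the following form. Let $X_1,\dots,X_s$ be random variables adapted to a filtration. Suppose that $0\le X_i\le w_i$, and that the conditional expectation of $X_i$ given the first $i-1$ steps is always at most $\mu_i$. Then, for $t\ge0$,
\begin{equation}\label{eq:azuma}
\PP\Big(\sum_iX_i\ge\sum_i\mu_i+t\Big)\le\exp\Big(-2t^2\Big/\sum_iw_i^2\Big).
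\end{equation}
Lower tails are obtained by considering $w_i-X_i$.

A random subset $B$ of a finite set $\Gamma$ is \emph{$q$-spread} if $\PP(S\subseteq B)\le q^{|S|}$ for all $S\subseteq\Gamma$. Let $\Gamma_p$ be the random set containing each element of $\Gamma$ independently with probability $p$.

\begin{thm}[\cite{FKNP}]\label{thm:FKNP}
There is an absolute constant $K$ such that the following holds. If $|\Gamma|\ge2$, if $B$ is a $q$-spread random subset of $\Gamma$, and if $Kq\log|\Gamma|\le p\le1$, then with probability at least $1/2$ the set $\Gamma_p$ contains a member of the support of $B$.
\end{thm}

Now let $U$ and $V$ be disjoint $n$-sets and let $\pi\colon U\to V$ be a uniformly random bijection. A \emph{pattern} of \emph{size} $s\ge1$ is an injection $\phi$ from an $s$-subset of $U$ to $V$. Its \emph{points} are the $2s$ elements of its domain and image. Let $A_\phi$ be the event that $\pi$ extends $\phi$. For a family $\cS$ of patterns, let $\cE_\cS$ be the event that $\pi$ extends no member of $\cS$. Lu and Sz\'ekely~\cite{LS}, extending an argument of Erd\H os and Spencer~\cite{ES}, showed that
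\begin{equation}\label{eq:lopsided}
\PP(A_\psi\mid\cE_\cS)\le\PP(A_\psi)
\end{equation}
whenever $\PP(\cE_\cS)>0$ and no member of $\cS$ shares a point with $\psi$. The usual proof of the Local Lemma gives the following.

\begin{lemma}\label{lm:LLL}
Let $\cB$ be a family of patterns of size at most $N$. Suppose that, for each $z\in U\cup V$, the sum of $\PP(A_\phi)$ over all $\phi\in\cB$ having $z$ as a point is at most $1/(8N)$. Then $\PP(\cE_\cB)>0$, and $\PP(A_\psi\mid\cE_\cB)\le(6/n)^s$ for every pattern $\psi$ of size $s$.
\end{lemma}

\begin{proof}
We prove by induction on $|\cS|$ that every $\cS\subseteq\cB$ satisfies $\PP(\cE_\cS)>0$ and
\begin{equation}\label{eq:ind}
\PP(A_\psi\mid\cE_\cS)\le2^{s/N}\,\PP(A_\psi)\qquad\text{for all $s$ and all patterns $\psi$ of size $s$.}
\end{equation}
This is trivial for $\cS=\emptyset$. Otherwise, for every $\phi\in\cB$ and every proper subfamily $\cS'$ of $\cS$, the induction hypothesis gives $\PP(A_\phi\mid\cE_{\cS'})\le2\PP(A_\phi)<1$. In particular $\PP(\cE_\cS)>0$. Let $\cS_1$ consist of the members of $\cS$ that share a point with $\psi$, and let $\cS_2=\cS\setminus\cS_1$. By the chain rule, and grouping the members of $\cS_1$ by a point that they share with $\psi$,
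\[
\PP(\cE_{\cS_1}\mid\cE_{\cS_2})\ge\prod_{\phi\in\cS_1}\big(1-2\PP(A_\phi)\big)\ge\Big(1-\frac1{4N}\Big)^{2s}\ge2^{-s/N}.
\]
Since $\PP(A_\psi\mid\cE_\cS)\le\PP(A_\psi\mid\cE_{\cS_2})/\PP(\cE_{\cS_1}\mid\cE_{\cS_2})$, inequality~\eqref{eq:ind} follows from~\eqref{eq:lopsided}. To finish, note that $\PP(A_\psi)=(n-s)!/n!\le(3/n)^s$.
\end{proof}

\section{The Embedding Lemma}\label{sec:embed}

Two vertices of a $k$-graph are \emph{neighbours} if they lie in a common edge.

\begin{dfn}
A $k$-graph $F$ is \emph{$(\Delta,N,w)$-bounded} if every vertex $v$ has degree at most $\Delta$, has fewer than $N$ neighbours, and admits an ordering of its neighbours such that each neighbour is the last vertex of $e-v$ for at most $w$ edges $e\ni v$.
\end{dfn}

\begin{lemma}[Embedding Lemma]\label{lm:embed}
Let $k\ge2$, let $\Delta,N,w\ge1$ and $0<\alpha<1$ be fixed, and put
\[
d:=\frac1k\Big((1-\alpha)\Delta+3w+\sqrt{w\Delta\log(3N)}\Big).
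\]
Let $F$ and $H$ be $n$-vertex $k$-graphs such that $F$ is $(\Delta,N,w)$-bounded and $\delta_{k-1}(H)\ge\alpha n$. If $p\ge n^{-1/d}\log^3n$, then a.a.s.\ $H\cup\GG^{(k)}(n,p)$ contains $F$.
\end{lemma}

\begin{proof}
Let $U=V(F)$ and $V=V(H)$, and let $\pi\colon U\to V$ be a uniformly random bijection. Put
\[
t:=\sqrt{w\Delta\log(3N)}\qquad\text{and}\qquad b:=(1-\alpha)\Delta+2w+t,
\]
so that $d=(b+w)/k$. An edge $e\in F$ is \emph{missing} if $\pi(e)\notin H$, and a vertex $v\in U$ is \emph{bad} if it lies in more than $b$ missing edges. Let $U_v$ consist of $v$ and its neighbours. We claim that
\begin{equation}\label{eq:bad}
\PP\big(v\text{ is bad}\mid\pi(u)=z\big)\le\frac1{9N^2}\qquad\text{for all }v\in U,\ u\in U_v\text{ and }z\in V.
\end{equation}

Condition on $\pi(u)=z$. Reveal $\pi(v)$, and then the images of the neighbours $y\ne u$ of $v$ in their given order. Let $w_y\le w$ be the number of edges $e\ni v$ for which $y$ is the last vertex of $e-v$, and let $X_y$ count the missing ones among them. For each such edge, $\pi(e-y)$ is known just before $\pi(y)$ is revealed, and $\pi(y)$ is then uniform on a set of at least $n-N$ vertices. By the codegree condition, the conditional expectation of $X_y$ is at most $(1-\alpha)w_yn/(n-N)$. As $\sum_yw_y\le\Delta$, these bounds add up to at most $(1-\alpha)\Delta+w$ for large $n$, and $\sum_yw_y^2\le w\Delta$. We have accounted for all edges at $v$ except the at most $w$ whose last vertex is $u$. Hence, by~\eqref{eq:azuma}, the probability in~\eqref{eq:bad} is at most $\exp(-2t^2/(w\Delta))=1/(9N^2)$, as claimed.

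Whether $v$ is bad depends only on the restriction of $\pi$ to $U_v$. Let $\cB$ consist, for all $v\in U$, of the patterns with domain $U_v$ that make $v$ bad. We check the hypothesis of Lemma~\ref{lm:LLL} using~\eqref{eq:bad}. A point of $U$ lies in at most $N$ of the sets $U_v$, so its sum is at most $N/(9N^2)$. For a point $z\in V$ the sum is at most
\[
\sum_{v\in U}\sum_{u\in U_v}\PP\big(\pi(u)=z\text{ and $v$ is bad}\big)\le nN\cdot\frac1n\cdot\frac1{9N^2}=\frac1{9N}.
\]
So Lemma~\ref{lm:LLL} applies. From now on we condition on $\cE_\cB$, the event that no vertex is bad.

We show that $B:=\pi(F)\setminus H$ is $q$-spread for $q:=(36N/n)^{1/d}$. Fix a non-empty $S\subseteq\binom Vk$ with $\PP(S\subseteq B)>0$, and regard it as a $k$-graph without isolated vertices. Say it has $s$ vertices and $c$ components. Consider a component with $j$ vertices and maximum degree $\mu$. We have $\mu\le b$ because no vertex is bad, and $\mu\le(j-1)w$ because $F$ is $(\Delta,N,w)$-bounded. The number of edges of the component is therefore at most
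\[
\frac{j\mu}k=\frac{(j-1)\mu+\mu}k\le\frac{(j-1)(b+w)}k=(j-1)d.
\]
Summing over the components gives $|S|\le(s-c)d$.

If $S\subseteq B$, then $\pi^{-1}$ restricts to an embedding of $S$ into $F$. There are at most $n^cN^{s-c}$ such embeddings, and by Lemma~\ref{lm:LLL} each occurs with probability at most $(6/n)^s$. Since $s\le2(s-c)$, we obtain
\[
\PP(S\subseteq B)\le n^cN^{s-c}(6/n)^s\le(36N/n)^{s-c}\le q^{|S|}.
\]

By Theorem~\ref{thm:FKNP}, with probability at least $1/2$ the $k$-graph $\GG^{(k)}(n,Kkq\log n)$ contains a member of the support of $B$, and then its union with $H$ contains $F$. For large $n$ we can couple $\GG^{(k)}(n,p)$ so that it contains $\lceil\log n\rceil$ independent copies of this random $k$-graph. The lemma follows.
\end{proof}

\section{Extremal hosts}\label{sec:hosts}

A \emph{non-edge} of a $k$-graph is a $k$-set of its vertices that is not an edge. The next lemma reduces our lower bounds to a local property of the host.

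\begin{lemma}\label{lm:first}
Let $F_0$ be a $k$-graph with $b$ vertices, let $0<\alpha<1$ and let $0<d<\mu/b$. Suppose that for every large $n$ there is an $n$-vertex $k$-graph $H_0$ with $\delta_{k-1}(H_0)\ge(\alpha-o(1))n$ such that each copy of $F_0$ in the complete $k$-graph on $V(H_0)$ uses at least $\mu$ non-edges of $H_0$. Then there are $n$-vertex $k$-graphs $H$ with $\delta_{k-1}(H)\ge\alpha n$ such that a.a.s.\ $H\cup\GG^{(k)}(n,n^{-1/d})$ does not contain $\lfloor n/b\rfloor$ vertex-disjoint copies of $F_0$.
\end{lemma}

\begin{proof}
Fix a set $W$ of $\lceil n/(2b)\rceil$ vertices. Let $H$ consist of all $k$-sets that meet $W$, together with a $k$-graph $H_0$ as above on the other $n-|W|$ vertices. Then $\delta_{k-1}(H)\ge\alpha n+(1-\alpha)|W|-o(n)\ge\alpha n$. Among any $\lfloor n/b\rfloor$ disjoint copies of $F_0$, one avoids $W$. But the expected number of copies of $F_0$ in the union that avoid $W$ is at most $n^{b-\mu/d}=o(1)$.
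\end{proof}

\subsection{Fixed uniformity}
We start from a known $3$-graph. Colour the pairs of $[n]$ by a uniformly random map $g$ to $\ZZ_m$, and let a triple $x<y<z$ be an edge if $g(xy)\ne g(xz)$. For $m=2$ this is R\"odl's construction~\cite{Ro}, which was applied to codegree problems by Czygrinow and Nagle~\cite{CN}; see Falgas-Ravry~\cite{FR} for general $m$. By~\eqref{eq:azuma} its minimum codegree is a.a.s.\ $(1-1/m-o(1))n$. By convexity, any colouring of $u$ points with $m$ colours has at least
\begin{equation}\label{eq:mono}
\frac{u^2}{2m}-\frac u2\ge\frac1m\binom u2-\frac u2
\end{equation}
monochromatic pairs. Grouping triples by their smallest vertex, we see that in this $3$-graph
\begin{equation}\label{eq:rodl}
\text{any $t$ vertices span at least }\frac1m\binom t3-\frac{t^2}4\text{ non-edges.}
\end{equation}

For powers of cycles an estimate on whole sets is not enough, since the non-edges may be concentrated on the $k$-sets that are shared by many of the overlapping cliques. We need the estimate at every single vertex. For $k\ge4$ we achieve this with a $k$-graph that has the above structure with respect to two disjoint pairs in each $k$-set. (Hypergraphs defined by sums of random labels are familiar from the theory of quasirandomness; see, e.g.,~\cite{LM}.)

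\begin{prop}\label{prop:four}
Let $k\ge4$ and $m\ge2$. There are $n$-vertex $k$-graphs $H_0$ with $\delta_{k-1}(H_0)\ge(1-1/m-o(1))n$ and the following property. For every $r\ge2$, every set $S$ of $h=k+r-1$ vertices and every $v\in S$, at least $(1/m-(k-1)/r)D$ non-edges of $H_0$ contain $v$ and lie in $S$.
\end{prop}

\begin{proof}
Choose $g\colon\binom{[n]}{k-2}\to\ZZ_m$ uniformly at random. For $e=\{x_1<\dots<x_k\}$ let
\[
\partial(e):=g(e-x_1-x_{k-1})-g(e-x_1-x_k)-g(e-x_2-x_{k-1})+g(e-x_2-x_k),
\]
and let $H_0$ consist of the $k$-sets $e$ with $\partial(e)\ne0$. The four arguments of $g$ are distinct, and every vertex of $e$ lies in at least one of them. Hence, for a fixed $(k-1)$-set $f$ and given the values of $g$ on the subsets of $f$, the values $\partial(f+y)$ with $y\notin f$ are independent and uniform. By~\eqref{eq:azuma} and the union bound, we may fix $g$ so that $\delta_{k-1}(H_0)\ge(1-1/m)n-n^{2/3}$.

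If $Q=\{x_1,\dots,x_{k-2}\}$, then
\[
\partial(e)=\phi_Q(x_k)-\phi_Q(x_{k-1}),\qquad\text{where }\phi_Q(y):=g(Q-x_1+y)-g(Q-x_2+y).
\]
If instead $Q=\{x_3,\dots,x_k\}$, then
\[
\partial(e)=\psi_Q(x_2)-\psi_Q(x_1),\qquad\text{where }\psi_Q(y):=g(Q-x_{k-1}+y)-g(Q-x_k+y).
\]
As $k\ge4$, the functions $\phi_Q$ and $\psi_Q$ depend only on $Q$.

Now partition the $D$ sets $e\in\binom Sk$ that contain $v$ into groups. Those with $v\notin\{x_{k-1},x_k\}$ are grouped according to $Q=\{x_1,\dots,x_{k-2}\}$, and the others according to $Q=\{x_3,\dots,x_k\}$. In both cases $v\in Q$, and the group consists of \emph{all} sets $Q\cup P$ with $P\in\binom Y2$. Here $Y$ is the set of vertices of $S$ above $\max Q$ in the first case, and below $\min Q$ in the second. The non-edges in the group correspond to the pairs on which $\phi_Q$, respectively $\psi_Q$, is constant. By~\eqref{eq:mono} there are at least $\frac1m\binom{|Y|}2-|Y|/2$ of them.

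In either case, a pair $(Q,y)$ with $y\in Y$ is determined by $Q+y$, which is a $(k-1)$-subset of $S$ containing $v$. So the sum of $|Y|$ over all groups is at most $2\binom{h-1}{k-2}$. The number of non-edges in question is therefore at least
\[
\frac Dm-\binom{h-1}{k-2}=\Big(\frac1m-\frac{k-1}r\Big)D.\qedhere
\]
\end{proof}

\subsection{Large uniformity}
We now prove Theorem~\ref{thm:local}. Let us first describe the idea. We would like to give each $k$-set $e$ a value $\chi(e)\in\ZZ_m$ so that, for every $(k+1)$-set $T$, the values $\chi(T-x)$ with $x\in T$ are nearly equidistributed. We could then take as edges the sets whose value lies in a fixed subset of $\ZZ_m$. Ramsey's theorem rules this out, so some $k$-sets have to be discarded. The difficulty is to discard only a few extensions of \emph{each} $(k-1)$-set.

We split the vertex set into many cells. Deleting vertices of $T$ from different cells changes the intersection sizes with the cells in different ways, so a random function of these sizes deals with the cells that contain few vertices of $T$. For the other cells we add up labels. These labels are supplied by one vertex of $e$, its key. Almost any vertex added to a given $(k-1)$-set would be an acceptable key, and this is what keeps the codegrees large. To make the choice of the key insensitive to small changes we use exponential noise, a device known from online optimization~\cite{KV}. Sums of labels were used in Tur\'an-type constructions by Frankl and R\"odl~\cite{FrRo}.

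Throughout this subsection $k$ is sufficiently large and
\[
\eta:=k^{-1/20},\qquad m:=\lceil1/\eta\rceil,\qquad\ell:=\lceil\eta^{-4}\rceil=\lceil k^{1/5}\rceil,\qquad M:=k^4.
\]
We fix a set $A\subseteq\ZZ_m$ and write $a:=|A|/m$.

\medskip\noindent\textit{Cells and labels.}
Partition an $n$-set $V$ into \emph{cells} $V_1,\dots,V_M$ whose sizes differ by at most one. Give each ordered pair of distinct vertices a label $g(v,x)\in\ZZ_m$ so that, for every $(k-1)$-set $f$, every cell $V_i$ disjoint from $f$ and every $y\in\ZZ_m^f$,
\begin{equation}\label{eq:labels}
\big|\{v\in V_i\colon g(v,x)=y_x\text{ for all }x\in f\}\big|\ge(1-\eta)\frac n{Mm^{k-1}}.
\end{equation}
By~\eqref{eq:azuma} and the union bound, random labels a.a.s.\ have this property. From now on $g$ is fixed. For $P\subseteq V$ and $v\notin P$, define the \emph{sum} and the \emph{score} of $v$ on $P$ by
\[
\sigma(v,P):=\sum_{x\in P}g(v,x)\qquad\text{and}\qquad s(v,P):=\max_{i,\,z}\frac{|\{x\in P\cap V_i\colon z-g(v,x)\in A\}|}{|P\cap V_i|}.
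\]
The maximum is over all cells $V_i$ that meet $P$ and all $z\in\ZZ_m$, and $s(v,\emptyset):=0$.

The \emph{type} of a set $S\subseteq V$ is the vector $\tau(S):=(|S\cap V_i|)_{i\in[M]}$. We write $\mathbf u_i$ for the $i$th unit vector. For an integer $L$, let $S[L]$ be the union of those sets $S\cap V_i$ that have at least $L$ elements.

\medskip\noindent\textit{Seeds.}
For each type $\tau$ of a $k$-set we choose a \emph{seed}, consisting of
\begin{itemize}
\item a uniformly random $L_\tau\in\{\ell+1,\dots,2\ell\}$;
\item a uniformly random $R_\tau\in\ZZ_m$;
\item exponential random variables $E_{\tau,1},\dots,E_{\tau,M}$ of mean $\eta^2$.
\end{itemize}
All these choices are independent.

\medskip\noindent\textit{Keys and values.}
Let $e$ be a $k$-set of type $\tau$ and put $P(e):=e[L_\tau]$. A vertex of $e$ is \emph{single} if no other vertex of $e$ lies in its cell. The \emph{price} of a single vertex $v\in V_i$ is $s(v,P(e))-E_{\tau,i}$. The \emph{key} of $e$ is the single vertex $\kappa$ of least price, with ties broken by the index of the cell. The \emph{value} of $e$ is
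\[
\chi(e):=R_\tau+\sigma(\kappa,P(e)).
\]
If $e$ has no single vertex, then it has no key and $\chi(e):=R_\tau$. We call $e$ \emph{stable} if it has a key $\kappa$, if $s(\kappa,P(e))\le a+2\eta$, and if the price of every other single vertex exceeds that of $\kappa$ by more than $2/\ell$.

\medskip\noindent\textit{The $k$-graph.}
Let $T$ be a $(k+1)$-set. For $x\in T$, let $c(x)$ be the number of vertices of $T$ in the cell of $x$. We call $x$ \emph{light} if $c(x)\le L_{\tau(T-x)}$, and \emph{heavy} otherwise. Given $T$, this depends only on the cell of $x$. For $1\le c\le2\ell$, let $Y_c(T):=\{x\in T\colon c(x)=c\}$, and let $X_c(T)$ be the set of light vertices in $Y_c(T)$. The sets $X_c(T)$ partition the light vertices. We say that $T$ is \emph{$c$-unbalanced} if
\begin{equation}\label{eq:unbalanced}
\big|\{x\in X_c(T)\colon\chi(T-x)\in A\}\big|>a|X_c(T)|+\frac{|Y_c(T)|}\ell+\frac{\eta k}\ell.
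\end{equation}
A $k$-set is \emph{blocked} if it equals $T-x$ for some $c\le2\ell$, some $c$-unbalanced $T$ and some $x\in Y_c(T)$. Finally, let
\[
H:=\Big\{e\in\binom Vk\colon e\text{ is stable, $e$ is not blocked, and }\chi(e)\in A\Big\}.
\]

\begin{lemma}\label{lm:sparse}
For every choice of the seeds, every $(k+1)$-set $T$ spans at most $(a+5\eta)(k+1)$ edges of $H$.
\end{lemma}

\begin{proof}
We first count the light vertices $x$ with $T-x\in H$. If $T$ is $c$-unbalanced, then $X_c(T)$ contains none, since the corresponding $k$-sets are blocked. Otherwise their number in $X_c(T)$ is at most the right-hand side of~\eqref{eq:unbalanced}. Summing over $c$, we get at most $a\lambda+(k+1)/\ell+2\eta k$, where $\lambda$ is the number of light vertices.

Next let $Q=T\cap V_i$ consist of heavy vertices, so that $|Q|-1>\ell$. Suppose that $T-x\in H$ for some $x\in Q$, and let $\kappa$ be the key of $T-x$. For $x'\in Q-x$, the sets $T-x$ and $T-x'$ have the same type and the same single vertices. Since $x$ is heavy, we have $Q-x\subseteq P(T-x)$ and $P(T-x')=P(T-x)+x-x'$. This replacement changes each score, and hence each price, by at most $1/(|Q|-1)\le1/\ell$. As $T-x$ is stable, $\kappa$ is also the key of $T-x'$. Thus
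\[
\chi(T-x')=z-g(\kappa,x'),\qquad\text{where }z:=\chi(T-x)+g(\kappa,x).
\]
Since $s(\kappa,P(T-x))\le a+2\eta$, at most $(a+2\eta)(|Q|-1)$ vertices $x'\in Q-x$ satisfy $\chi(T-x')\in A$. Hence $Q$ contributes at most $1+(a+2\eta)|Q|\le(a+2\eta+1/\ell)|Q|$ edges.

Altogether $T$ spans at most $(a+4\eta+2/\ell)(k+1)\le(a+5\eta)(k+1)$ edges.
\end{proof}

To bound the codegrees, we call two $(k-1)$-sets \emph{equivalent} if some bijection between them preserves all labels $g$ and maps each vertex into its own cell. The number of equivalence classes is at most
\begin{equation}\label{eq:classes}
M^km^{k^2}\le\exp(k^3),
\end{equation}
which does not depend on $n$. In the next two lemmas we fix a class $\cC$. Its members have a common type $\tau_0$. An index $i$ is \emph{free} if the $i$th coordinate of $\tau_0$ is zero. There are at least $M-k$ free indices.

Let $f\in\cC$, let $i$ be free, let $v\in V_i$ and put $\tau=\tau_0+\mathbf u_i$. Then $v$ is single in $f+v$, and $P(f+v)=f[L_\tau]$. So, given $f$ and $i$, the stability and the value of $f+v$ depend only on the seed of $\tau$ and on the vector $y=(g(v,x))_{x\in f}$. Let $q_i$ be the proportion of vectors $y\in\ZZ_m^f$ for which $f+v$ is stable and has its value in $A$. This number is the same for all $f\in\cC$.

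\begin{lemma}\label{lm:stable}
With probability at least $1-\exp(-\eta^2M)$, the sum of $q_i$ over the free indices $i$ is at least $(a-3\eta)M$.
\end{lemma}

\begin{proof}
We first show that $\EE q_i\ge a-\eta$. Choose $y$ uniformly at random, independently of the seed of $\tau$, and write $P=f[L_\tau]$. Each cell that meets $P$ contains more than $\ell$ vertices of $P$. By~\eqref{eq:azuma},
\[
\PP\big(s(v,P)>a+\eta\big)\le km\exp(-2\eta^2\ell)\le km\exp(-2k^{1/10}).
\]
The probability that $E_{\tau,j}>\eta$ for some cell $V_j$ meeting $f+v$ is at most $k\exp(-k^{1/20})$. Suppose that neither event occurs. Then the price of the key is at most that of $v$, which is at most $a+\eta$. So the score of the key is at most $a+2\eta$.

For the gap between the prices, condition on $y$ and $L_\tau$, which determine all scores. Let $u\in V_j$ be single, and condition also on all $E_{\tau,j'}$ with $j'\ne j$. Up to a null event, $u$ is the key precisely when $E_{\tau,j}$ exceeds a certain number $\theta\in[-\infty,\infty)$. It is the key with a gap of more than $2/\ell$ precisely when $E_{\tau,j}>\theta+2/\ell$. For every $\theta$,
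\[
\PP(E_{\tau,j}>\theta+2/\ell)\ge\exp\Big(-\frac2{\ell\eta^2}\Big)\PP(E_{\tau,j}>\theta)\ge(1-2\eta^2)\,\PP(E_{\tau,j}>\theta).
\]
Averaging and then summing over $u$, we see that the gap condition holds with probability at least $1-2\eta^2$.

As $k$ is large, it follows that $f+v$ is stable with probability at least $1-\eta$. Neither stability nor $\sigma(\kappa,P)$ depends on $R_\tau$, and hence $\EE q_i\ge(1-\eta)a\ge a-\eta$.

The variables $q_i\in[0,1]$ depend on different seeds, so they are independent. Their sum has expectation at least $(a-\eta)M-k\ge(a-2\eta)M$, and the lemma follows from~\eqref{eq:azuma}.
\end{proof}

\begin{lemma}\label{lm:blocked}
With probability at least $1-\exp(-\eta M)$, there are at most $2\eta M$ free indices $i$ such that $f+v$ is blocked for some $f\in\cC$ and $v\in V_i$.
\end{lemma}

\begin{proof}
Consider an unordered pair $\{i,j\}$ of indices, where $i=j$ is allowed. Let $c$ be the larger of the $i$th and $j$th coordinates of $\tau_0+\mathbf u_i+\mathbf u_j$. We call the pair \emph{dangerous} in a situation described below, which can arise only if $c\le2\ell$. Assume this inequality. Let $J$ be the set of indices $t\notin\{i,j\}$ for which the $t$th coordinate of $\tau_0$ equals $c$, and for $t\in J$ put
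\[
\tau_t:=\tau_0+\mathbf u_i+\mathbf u_j-\mathbf u_t.
\]

Take $f\in\cC$ and distinct vertices $v\in V_i\setminus f$ and $v'\in V_j\setminus f$, and let $T=f+v+v'$. For $t\in J$ and $x\in f\cap V_t$, the set $T-x$ has type $\tau_t$. Define
\[
Z_t=Z_t(f,v,v'):=
\begin{cases}
\big|\{x\in f\cap V_t\colon\chi(T-x)\in A\}\big|&\text{if }L_{\tau_t}>c,\\
c&\text{if }L_{\tau_t}=c,\\
ac&\text{if }L_{\tau_t}<c.
\end{cases}
\]
The pair $\{i,j\}$ is \emph{dangerous} if some such triple $(f,v,v')$ satisfies
\begin{equation}\label{eq:danger}
\sum_{t\in J}\Big(Z_t-ac-\frac c\ell\Big)>\frac{\eta k}{2\ell}.
\end{equation}

We first show that blocked sets give dangerous pairs. Suppose that $i$ is free, $f\in\cC$, $v\in V_i$ and $f+v$ is blocked. Then there is a vertex $v'$, say in $V_j$, such that $T=f+v+v'$ is $c$-unbalanced for $c=|T\cap V_j|\le2\ell$. Since $i$ is free we have $|T\cap V_i|\le c$, so this $c$ is the number associated with $\{i,j\}$ above. For $t\in J$, the vertices of $f\cap V_t$ are light exactly when $L_{\tau_t}\ge c$. Apart from these sets, $Y_c(T)$ has at most $2c\le4\ell$ vertices. Therefore
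\[
\big|\{x\in X_c(T)\colon\chi(T-x)\in A\}\big|-a|X_c(T)|\le\sum_{t\in J}(Z_t-ac)+4\ell.
\]
As $c|J|\le|Y_c(T)|$ and $4\ell\le\eta k/(2\ell)$, inequality~\eqref{eq:unbalanced} implies~\eqref{eq:danger}. So $i$ lies in a dangerous pair. It remains to show that, with the required probability, there are at most $\eta M$ dangerous pairs.

Fix $\{i,j\}$ and a triple $(f,v,v')$. The variable $Z_t\in[0,c]$ depends only on the seed of $\tau_t$, so these variables are independent. Since $R_{\tau_t}$ is uniform and $\PP(L_{\tau_t}=c)\le1/\ell$, we have $\EE Z_t\le ac+c/\ell$. Moreover $c^2|J|\le2\ell k$. By~\eqref{eq:azuma}, inequality~\eqref{eq:danger} holds with probability at most $\exp(-\eta^2k/(4\ell^3))$.

Although the number of triples grows with $n$, they give rise to few different random vectors $(Z_t)_{t\in J}$. Define the \emph{signature} of a vertex $u\notin f$ to be the list
\[
\big(s(u,f[L]),\ \sigma(u,f[L])\big)_{\ell<L\le2\ell}.
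\]
Each score here takes one of at most $k^2$ values and $m\le k$, so there are at most $k^{3\ell}$ signatures. Let $t\in J$ and $x\in f\cap V_t$, and suppose that $L_{\tau_t}>c$. The sets $T-x$ and $f$ differ only in $V_i$, $V_j$ and $V_t$, and both have at most $c$ vertices in each of these cells. Hence $P(T-x)=f[L_{\tau_t}]$. The scores and sums of the single vertices of $T-x$ are thus determined by the labels inside $f$ and the signatures of $v$ and $v'$. It follows that two triples with the same two signatures define the same random variables $Z_t$. By the union bound, $\{i,j\}$ is dangerous with probability at most
\[
k^{6\ell}\exp\Big(-\frac{\eta^2k}{4\ell^3}\Big)=\exp\Big(O(k^{1/5}\log k)-\Omega(k^{3/10})\Big)\le M^{-3}.
\]

Finally, since $t\notin\{i,j\}$, the vector $\tau_t-\tau_0=\mathbf u_i+\mathbf u_j-\mathbf u_t$ determines $\{i,j\}$. So different pairs use disjoint sets of seeds, and they are dangerous independently. There are at most $M^2$ pairs. The probability that at least $\lceil\eta M\rceil$ of them are dangerous is therefore at most $(M^2\cdot M^{-3})^{\lceil\eta M\rceil}\le\exp(-\eta M)$.
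\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $\alpha+12\eta\ge1$, take the complete $k$-graph. Otherwise choose $A$ so that $\alpha+6\eta\le a\le\alpha+7\eta$, which is possible as $1/m\le\eta$. Since $\eta M\ge\eta^2M=k^{3.9}$, by~\eqref{eq:classes} we can choose the seeds so that the conclusions of Lemmas~\ref{lm:stable} and~\ref{lm:blocked} hold for every class.

Let $f$ be a $(k-1)$-set. By~\eqref{eq:labels}, for each free index $i$ other than the at most $2\eta M$ exceptions in Lemma~\ref{lm:blocked}, there are at least $(1-\eta)q_in/M$ vertices $v\in V_i$ with $f+v\in H$. Hence $f$ lies in at least
\[
(1-\eta)(a-5\eta)n\ge(a-6\eta)n\ge\alpha n
\]
edges. By Lemma~\ref{lm:sparse}, any $k+1$ vertices span at most $(a+5\eta)(k+1)\le(\alpha+12\eta)(k+1)$ edges.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{thm:bounds} and~\ref{thm:general}}\label{sec:main}

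We now apply the Embedding Lemma and the hosts of Section~\ref{sec:hosts}.

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
For~\ref{b:upper}, identify the vertices of $C_n^{k,r}$ with $\ZZ_n$. Every vertex has degree $\Delta:=kD$. Order the neighbours of the vertex $0$ as
\[
-1,-2,\dots,-(h-1),\ 1,2,\dots,h-1,
\]
and let $e\ni0$ be an edge. If the last vertex of $e\setminus\{0\}$ in this order is $-i<0$, then $e\subseteq\{-i,\dots,0\}$. If it is $i>0$, then $e\subseteq\{i-h+1,\dots,i\}$. In both cases two vertices of $e$ are prescribed, so the number of such edges is at most
\[
\binom{h-2}{k-2}=\frac{k-1}{h-1}D\le\frac\Delta h.
\]
By symmetry, $C_n^{k,r}$ is $(\Delta,2h,\Delta/h)$-bounded. Lemma~\ref{lm:embed} and $h\ge3$ give
\[
\frac{d(k,r,\alpha)}D\le1-\alpha+\frac3h+\sqrt{\frac{\log(6h)}h}\le1-\alpha+4\sqrt{\frac{\log h}h}.
\]

For the lower bounds, suppose that there are $k$-graphs $H_0$ with $\delta_{k-1}(H_0)\ge(\alpha-o(1))n$ such that
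\begin{equation}\label{eq:thin}
\text{each vertex of each $h$-set $S$ lies in at least $\lambda$ non-edges inside $S$.}
\end{equation}
We claim that $d(k,r,\alpha)\ge\lambda$, and we may assume $\lambda>0$. In a copy of $P_b^{k,r}$ on $V(H_0)$, each of the last $b-h+1$ vertices is the final vertex of at least $\lambda$ edges of the copy that are non-edges of $H_0$. So the copy uses at least $(b-h+1)\lambda$ non-edges. Since $C_n^{k,r}$ contains $\lfloor n/b\rfloor$ disjoint copies of $P_b^{k,r}$, Lemma~\ref{lm:first} gives $d(k,r,\alpha)\ge(b-h+1)\lambda/b$. Letting $b\to\infty$ proves the claim.

Part~\ref{b:fixed} now follows from Proposition~\ref{prop:four}, as $1-1/m\ge\alpha$. For~\ref{b:large}, let $H_0$ be given by Theorem~\ref{thm:local} and write $\eta=k^{-1/20}$. Let $S$ be an $h$-set and $v\in S$, and note that $h\ge k+1$. A $(k+1)$-subset of $S$ containing $v$ has $k$ subsets of size $k$ containing $v$. At most $(\alpha+12\eta)(k+1)\le(\alpha+13\eta)k$ of them are edges. Averaging over these $(k+1)$-sets shows that~\eqref{eq:thin} holds with $\lambda=(1-\alpha-13\eta)D$.
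\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $k_1\ge k_0$ with $13k_1^{-1/20}\le\gamma$. Then choose $h_0\ge k_1+k_1/\gamma$ so that $4\sqrt{(\log h)/h}\le\gamma$ for all $h\ge h_0-1$. The upper bound follows from Theorem~\ref{thm:bounds}~\ref{b:upper}. If $k\ge k_1$, the lower bound follows from part~\ref{b:large}. Otherwise $m=1/(1-\alpha)$ is an integer and $(k-1)/r\le k_1/(h_0-k_1)\le\gamma$, so it follows from part~\ref{b:fixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $v\in V(F)$, and order its neighbours by decreasing number of edges shared with $v$. The $i$th neighbour shares at most $k\Delta/i$ edges with $v$, and it is the last vertex of $e-v$ for at most $i^{k-2}$ edges $e\ni v$. The smaller of these two numbers is at most $w:=(k\Delta)^{1-1/(k-1)}$. Hence $F$ is $(\Delta,k\Delta,w)$-bounded. For large $\Delta$ we have $3w+\sqrt{w\Delta\log(3k\Delta)}<\gamma\Delta$, and the theorem follows from Lemma~\ref{lm:embed}.
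\end{proof}

\section{Concluding remarks}\label{sec:concluding}

We first record the consequence for clique factors that was mentioned in the introduction. Fix $k\ge3$ and $\alpha=1-1/m$ with $m\ge2$, and let $t\to\infty$. By~\eqref{eq:rodl} for $k=3$, and by Proposition~\ref{prop:four} with $h=t$ for $k\ge4$, there are hosts of minimum codegree $(\alpha-o(1))n$ in which any $t$ vertices span at least $(1-\alpha-O(1/t))\binom tk$ non-edges. A $K_t^{(k)}$-factor has maximum degree $k\binom tk/t$. So Lemma~\ref{lm:first} and Theorem~\ref{thm:general} show that the analogue of $d(k,r,\alpha)$ for $K_t^{(k)}$-factors, where $t\mid n$, is
\[
(1-\alpha+o(1))\frac1t\binom tk.
\]

Our results are asymptotic in $k+r$, and they do not give the exponent for small values such as $k=3$ and $r=2$. For fixed $k$ and large $r$, two cases remain open. The first is $k\ge4$ with $1/(1-\alpha)$ not an integer, where our bounds differ by a factor of at most $2-\alpha+o(1)$.

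\begin{question}
Let $k\ge4$ be fixed. For which $\alpha$ is $d(k,r,\alpha)=(1-\alpha+o(1))\binom{k+r-2}{k-1}$ as $r\to\infty$?
\end{question}

The second is $k=3$, where an edge has no room for the two disjoint pairs used in Proposition~\ref{prop:four}. Here we obtain the order of magnitude. A triple lies in at most $h-2$ sets of $h$ consecutive vertices of a path. Applying~\eqref{eq:rodl} to each of these sets and using Lemma~\ref{lm:first}, we get, for $m=\lceil1/(1-\alpha)\rceil$ and $r\to\infty$,
\[
\Big(\frac1{3m}-o(1)\Big)\binom{r+1}2\le d(3,r,\alpha)\le(1-\alpha+o(1))\binom{r+1}2.
\]
At $\alpha=1/2$, this leaves $3$-graphs between the graph case~\eqref{eq:graphs}, with constant $\sqrt2-1$, and all higher uniformities, with constant $1/2$.

\begin{question}
Does $d(3,r,1/2)/\binom{r+1}2$ converge as $r\to\infty$, and if so, what is its limit?
\end{question}

\end{document}
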